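# The sharp range for Dirichlet domains of fractional-order operators on $C^{1+\tau}$ domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abels and Grubb identified the Dirichlet domain of an even, strongly elliptic operator of order $2a$ on a $C^{1+\tau}$ domain, for data in $H^s_p$ with $0\le s<\tau-2a$. We extend their theorem to $-a-1+1/p<s<\tau-a+1/p$, for every $\tau\ge0$. The symbol need only be $C^\sigma$ in $x$ with $\sigma>|s|$. The result also holds in Besov, Triebel–Lizorkin and Hölder–Zygmund spaces. The upper bound is optimal: for noninteger $\tau$ the theorem fails at $s=\tau-a+1/p$, even for constant coefficients.

## 1. Introduction

Let $n\ge2$ and $0<a<1$. Let $\Omega\subset\mathbb R^n$ be bounded and open with $C^{1+\tau}$ boundary, and put $d(x)=\operatorname{dist}(x,\partial\Omega)$. We write $r^+$ for restriction to $\Omega$ and $e^+$ for extension by zero. For a space $A^s$ on $\mathbb R^n$, put $\overline A^s(\Omega)=r^+A^s$ and $\dot A^s(\overline\Omega)=\{u\in A^s:\operatorname{supp}u\subset\overline\Omega\}$.

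We call $P=\operatorname{OP}(P(x,\xi))$ an *even operator of order $2a$ and class $C^\sigma$* if there are functions $P_j$ with
$$P_j(x,\lambda\xi)=|\lambda|^{2a}\lambda^{-j}P_j(x,\xi)\qquad(\lambda\in\mathbb R\setminus\{0\},\ \xi\ne0)\tag{1.1}$$
such that, for all $\alpha$ and all $J\ge0$,
$$\Big\|\partial_\xi^\alpha\Big(P-\sum_{j<J}P_j\Big)(\cdot,\xi)\Big\|_{C^\sigma}\le C_{\alpha,J}|\xi|^{2a-J-|\alpha|}\qquad(|\xi|\ge1).$$
For $|\xi|\le1$ we only require the symbol to be continuous and $\|P(\cdot,\xi)\|_{C^\sigma}$ to be bounded, so $(-\Delta)^a$ is included. The operator is *strongly elliptic* if $\operatorname{Re}P_0\ge c|\xi|^{2a}$ with $c>0$.

### Previous results

For smooth $\Omega$ and smooth strongly elliptic $P$, Grubb [G15] proved
$$\{u\in\dot H^a_p(\overline\Omega):r^+Pu\in\overline H^s_p(\Omega)\}=H_p^{a(s+2a)}(\overline\Omega).\tag{1.2}$$
The *transmission space* on the right does not depend on $P$. She treated Besov and Triebel–Lizorkin spaces in [G14].

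Abels and Grubb [AG, Theorem 1.1] proved (1.2) on $C^{1+\tau}$ domains, together with the boundedness of $r^+P$ on the transmission space, for
$$\sigma=\tau>2a,\qquad 0\le s<\tau-2a .$$
To my knowledge this is still the best range. It is the range used in the recent paper [G26], which also notes that the other scales have not been worked out in the nonsmooth case. In Hölder–Zygmund spaces, [AG] and [G26] lose an $\varepsilon$.

For real translation-invariant operators, Abatangelo and Ros-Oton [AR] proved that $C^s$ data give $u/d^a\in C^{s+a}$ for $0<s\le\tau-a$, apart from integer exponents. Weighted Sobolev and Calderón–Zygmund estimates are in [DR, BKK], and Lipschitz domains are treated in [BN, CFR, MY]. These works do not identify the domain (1.2) above $s=1/p-a$, where the singularity $d^a$ enters.

### New results

Throughout, $A$ is one of the scales
$$F_{p,q}\quad(1<p,q<\infty),\qquad B_{p,q}\quad(1<p\le\infty,\ 1\le q\le\infty).$$
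These include $H_p=F_{p,2}$ and $C_*=B_{\infty,\infty}$. Call $s$ *admissible* if
$$-a-1+\frac1p<s<\tau-a+\frac1p .$$
In Section 3 we define Banach spaces $A^{a(s+2a)}(\overline\Omega)$, independent of $P$, for all admissible $s$. We also construct a regularized distance $\rho\asymp d$.

**Theorem 1.** *Let $\tau\ge0$, let $P$ be an even operator of order $2a$ and class $C^\sigma$, and let $s$ be admissible with $|s|<\sigma$.*

*(a) The operator $r^+P:A^{a(s+2a)}(\overline\Omega)\to\overline A^s(\Omega)$ is bounded.*

*(b) Let $P$ be strongly elliptic. Then this operator is Fredholm of index $0$. It is an isomorphism if $P$ is a homogeneous Fourier multiplier, such as $(-\Delta)^a$. If $s_0\le s$ is admissible and $|s_0|<\sigma$, then*
$$u\in A^{a(s_0+2a)}(\overline\Omega),\quad r^+Pu\in\overline A^s(\Omega)\quad\Longrightarrow\quad u\in A^{a(s+2a)}(\overline\Omega).$$

*(c) The space $A^{a(s+2a)}(\overline\Omega)$ equals $\dot A^{s+2a}(\overline\Omega)$ if $s<1/p-a$. If $0<s+2a<1+\tau$, it coincides with the space defined by boundary charts as in [AG]. If $s>-a$, then $u\mapsto u/\rho^a$ maps it boundedly into $\overline A^{s+a}(\Omega)$.*

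Taking $s_0=-a$ shows that, when $\sigma>a$, the identity (1.2) holds for
$$-a\le s<\min\{\sigma,\ \tau-a+1/p\}.$$
For $L_p$ data the condition on the boundary becomes $\tau>a-1/p$ instead of $\tau>2a$. In particular, $C^{1,1}$ domains are now covered for all $a$ and $p$.

**Theorem 2.** *Let $\tau>0$ be noninteger and let $Q=\operatorname{OP}(\xi_1^2|\xi|^{2a-2})$. There is a bounded $C^{1+\tau}$ domain $\Omega$ for which the solution $u\in\dot H^a_2(\overline\Omega)$ of $r^+(-\Delta)^au=1$ satisfies*
$$r^+Qu\notin\overline H_p^{\tau-a+1/p}(\Omega)\qquad\text{for every }1<p<\infty .$$
*Hence the even, strongly elliptic operators $(-\Delta)^a$ and $(-\Delta)^a+Q$ have different Dirichlet domains for every $s\ge\tau-a+1/p$.*

So no choice of spaces independent of $P$ extends (1.2) further. For integer $\tau$, Theorem 2 with a slightly larger exponent gives failure for each $s>\tau-a+1/p$. We do not decide the endpoint for integer $\tau$ or in the other scales. In particular, we do not recover the Hölder endpoint of [AR].

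### Method

We flatten the boundary by maps that are smooth in the interior, a classical device for differential operators [MS]. The forward estimate (Section 4) combines two ideas: estimating the operator on $\rho^a$, as in [AR], and subtracting polynomials at each Whitney scale, as in [PT]. The gain of $1/p$ parallels results for the Beurling transform [CT].

The main further step is Proposition 5.1. It obtains smallness of the flattening error by interpolation with an elementary estimate for the Dirichlet form. No symbolic calculus for nonsmooth coordinate changes is needed. The final rescaling argument follows [AG].

## 2. Preliminaries

We write
$$t=s+2a,\qquad \beta=t-a-1/p,$$
and call $t$ admissible when $s$ is, that is, when $-1<\beta<\tau$. The conditions in Theorem 1 are open, so we may assume that $\sigma<\infty$ and that $\tau$ is not a positive integer. The Hardy–Littlewood maximal operator is denoted by $\mathcal M$.

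The *basic scales* are $F_{p,q}$ with $1<p,q<\infty$, and $F_{\infty,\infty}=B_{\infty,\infty}$. We use the following standard facts. On bounded Lipschitz domains, their constants depend on the domain only through its Lipschitz character and diameter.

**(F1) Interpolation.** The spaces $\overline A^s(\Omega)$ and $\dot A^s(\overline\Omega)$ interpolate like the spaces on $\mathbb R^n$, by the extension theorem of [Ry]. The space $B^s_{p,q}$ is a real interpolation space of two spaces $F^{s_i}_{p,p}$. For $1<p,q<\infty$, the spaces $F^s_{p,q}$ form a complex interpolation scale in $(s,1/q)$. Thus, to prove boundedness on an open interval of exponents, it suffices to treat basic scales, and we may omit a discrete set of exponents.

**(F2) Extension by zero** [T02]. For $-1+1/p<t<1/p$, the map $r^+:\dot A^t(\overline\Omega)\to\overline A^t(\Omega)$ is an isomorphism. All our solution spaces embed in such a space, so we identify their elements with their restrictions to $\Omega$.

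**(F3) Operations on $\mathbb R^n$** [RS, J]. Smooth pseudodifferential operators of order $\mu$ map $A^s$ to $A^{s-\mu}$. Functions in $C^\sigma$ are multipliers on $A^s$ for $|s|<\sigma$.

Diffeomorphisms of class $C^{1+\tau}$ preserve $A^s$ locally for $0<s<1+\tau$. For $s<1$ this follows from the characterization by differences. The remaining cases follow from the chain rule, the multiplier property and interpolation.

**(F4) Whitney localization** [T08, Theorem 2.11 and Proposition 3.10]. Let $(\varphi_W)$ be a Whitney partition of unity of $\Omega$, for cubes with centers $x_W$ and sides $\ell_W$. Let $t>0$, and let $A$ be a basic scale or $F_{1,1}$. Then
$$\|u\|_{\dot A^t(\overline\Omega)}\asymp\Big\|\Big(\ell_W^{n/p-t}\,\|(\varphi_Wu)(x_W+\ell_W\,\cdot)\|_{A^t}\Big)_W\Big\|_{\ell_p},$$
and finiteness of the right side characterizes the space. In particular, for an integer $N>t$,
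$$c\|d^{-t}u\|_p\le\|u\|_{\dot A^t(\overline\Omega)}\le C\sum_{j\le N}\|d^{j-t}\nabla^ju\|_p.\tag{2.1}$$
For basic scales, the Hahn–Banach theorem shows that the norm of $\overline F^{-t}_{p,q}(\Omega)$ is dual to the $F^t_{p',q'}$ norm on $C_c^\infty(\Omega)$. Therefore
$$\|f\|_{\overline A^{-t}(\Omega)}\le C\|d^tf\|_p\qquad(t>0).\tag{2.2}$$

**(F5) Derivatives** [SY]. For every $N$, we have $\|f\|_{\overline A^s(\Omega)}\asymp\sum_{|\alpha|\le N}\|\partial^\alpha f\|_{\overline A^{s-N}(\Omega)}$.

We also use two parts of the smooth theory [G15; G14, Section 3]. Let $D$ be a bounded smooth domain and let $\beta>-1$.

**(G1) The spaces.** By definition, $A^{a(t)}(\overline D)=\Lambda_+^{(-a)}e^+\overline A^{t-a}(D)$, where $\Lambda_+^{(-a)}$ is an order-reducing operator preserving support in $\overline D$. These spaces therefore embed and interpolate like the spaces $\overline A^{t-a}(D)$. They contain $\dot A^t(\overline D)$, with equality for $\beta<0$.

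They are stable under smooth cutoffs, and in smooth boundary charts they are given by $\Lambda_+^{-a}e^+\overline A^{t-a}(\mathbb R^n_+)$. Here $\Lambda_+^{\pm a}$ has symbol $\big(\langle\xi'\rangle\, l(\xi_n/\langle\xi'\rangle)\big)^{\pm a}$. The function $l(\zeta)-i\zeta$ is the Fourier transform of a Schwartz function supported in $[0,\infty)$, and $l\ne0$ for $\operatorname{Im}\zeta\le0$.

**(G2) Solvability.** Let $L$ be an even, strongly elliptic, homogeneous Fourier multiplier of order $2a$. It has type $a$ and factorization index $a$. By [G14, Theorems 3.2 and 3.5], the operator $r^+L:A^{a(t)}(\overline D)\to\overline A^{t-2a}(D)$ is Fredholm, with kernel and cokernel independent of $A$ and $t$. By the Lax–Milgram lemma in $\dot H^a_2(\overline D)$, it is an isomorphism. For data in $C^\infty(\overline D)$, the quotient $u/d^a$ is smooth near and up to the boundary.

## 3. Transmission spaces on nonsmooth domains

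### 3.1 Adapted maps

Let $\mathcal R^\tau(\Omega)$ be the class of $h\in C^\infty(\Omega)$ with
$$|\nabla^jh|\le C_j\,d^{-(j-\tau)_+}\qquad\text{for all }j\ge0 .$$
Since $(i-\tau)_++(j-\tau)_+\le(i+j-\tau)_+$, this class is closed under products and under composition with smooth functions.

A *regular defining function* is a $\rho\in C^{1+\tau}(\mathbb R^n)$ such that $\Omega=\{\rho>0\}$, $\partial\Omega=\{\rho=0\}$, $\nabla\rho\ne0$ on $\partial\Omega$, and $\nabla\rho\in\mathcal R^\tau(\Omega)$.

A *transition map* from $\Omega_1$ to $\Omega_2$ is a $C^{1+\tau}$ diffeomorphism $\Phi:U_1\to U_2$ between open sets with $\Phi(U_1\cap\Omega_1)=U_2\cap\Omega_2$. It is *adapted* if $\nabla\Phi$ is smooth on $U_1\cap\Omega_1$ and satisfies the estimates of $\mathcal R^\tau(\Omega_1)$ locally in $U_1$. By the chain rule, adapted maps preserve $\mathcal R^\tau$ locally, and their inverses and compositions are adapted.

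For $g\in C^{1+\tau}$, let $\tilde g$ be the Whitney extension of the jet of $g$ on $\partial\Omega$ [St, Ch. VI]. It is of class $C^{1+\tau}$, is smooth off $\partial\Omega$, and satisfies
$$\nabla\tilde g\in\mathcal R^\tau(\Omega),\qquad|\nabla^i(g-\tilde g)|\le Cd^{1+\tau-i}\quad(i\le1+\tau).\tag{3.1}$$

**Lemma 3.1.** *(a) There is a regular defining function. There is also an adapted diffeomorphism $\Psi$ of $\mathbb R^n$ mapping $\Omega$ onto a bounded smooth domain $D$.*

*(b) The quotient of two regular defining functions belongs to $\mathcal R^\tau(\Omega)$. The same holds locally.*

*Proof.* (a) Apply (3.1) to a $C^{1+\tau}$ defining function, and modify the result away from $\partial\Omega$. This gives a regular defining function $\rho$ that is smooth off $\partial\Omega$.

Choose a smooth vector field $Y$ with $Y\cdot\nabla\rho\ge1$ on a bounded neighborhood $U$ of $\partial\Omega$. Let $\rho_0$ be smooth, close to $\rho$ in $C^1$, and equal to $\rho$ outside a compact subset of $U$. By the implicit function theorem, the equation
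$$\rho_0\big(x+h(x)Y(x)\big)=\rho(x)$$
has a unique small solution $h$ on $U$, and $h(x)$ is a smooth function of $(x,\rho(x))$. It has compact support in $U$. Differentiating the equation shows that $h$ is small in $C^1$. So $\Psi=\mathrm{id}+hY$ and $D=\{\rho_0>0\}$ have the required properties.

(b) Use $(x',\rho_2(x))$ as an adapted chart, so that $\rho_2=x_n$. Then $\rho_1/x_n=\int_0^1\partial_n\rho_1(x',\lambda x_n)\,d\lambda$ is of class $C^\tau$. This bounds its derivatives of order $j\le\tau$.

For $j>\tau$, let $\pi$ be the Taylor polynomial of $\rho_1$ at $(x',0)$ of degree $\lfloor1+\tau\rfloor$. Then $\pi/x_n$ is a polynomial of degree less than $j$. Also $\nabla^i(\rho_1-\pi)(x)=O(x_n^{1+\tau-i})$ for all $i$. Hence $\nabla^j(\rho_1/x_n)=O(x_n^{\tau-j})$. ∎

### 3.2 A weighted space

For noninteger $\beta>0$, put $m=\lfloor\beta\rfloor+1$. Let $E^\beta(\Omega)$ consist of the $v\in C^\infty(\Omega)$ for which all the norms
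$$\|v\|_{\beta,N}=\|v\|_p+\sum_{m\le j\le N}\|d^{j-\beta-1/p}\nabla^jv\|_p\qquad(N\ge m)$$
are finite. Hardy's inequality, applied on segments transversal to the boundary, gives
$$\|d^{\varepsilon-1/p}\nabla^jv\|_p\le C_\varepsilon\|v\|_{\beta,m}\qquad(j<m,\ \varepsilon>0).\tag{3.2}$$
For basic scales, (2.2), (3.2) and (F5) give the continuous inclusion
$$E^\beta(\Omega)\subset\overline A^{\beta+1/p}(\Omega).\tag{3.3}$$

**Lemma 3.2.** *Let $\Phi:U_1\to U_2$ be adapted and let $\psi\in C_c^\infty(U_2)$. Then $u\mapsto(\psi u)\circ\Phi$ is continuous*

1. *from $\dot A^t(\overline\Omega_2)$ to $\dot A^t(\overline\Omega_1)$ for $t>-1+1/p$;*
2. *from $\overline A^s(\Omega_2)$ to $\overline A^s(\Omega_1)$ for $s<1+\tau$;*
3. *from $E^\beta(\Omega_2)$ to $E^\beta(\Omega_1)$ for noninteger $\beta\in(0,\tau)$.*

*For these $\beta$, functions in $\mathcal R^\tau$ are multipliers on $E^\beta$.*

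*Proof.* Rescale a Whitney cube to unit size. Then $\Phi$, its inverse and its Jacobian have uniformly bounded derivatives of each order. So (F4) gives (1) for $t>0$. It also bounds the transposed map in $F^{-s}_{p',q'}$ when $s<0$, which gives (2) for $s<0$. For $0<s<1+\tau$, use (F3). The rest of (1) and (2) follows from (F1) and (F2).

A derivative of order $j\ge m$ of $hv$, with $h\in\mathcal R^\tau$, is bounded by a sum of terms $Cd^{-(j-k-\tau)_+}|\nabla^kv|$ with $k\le j$. The same holds for $v\circ\Phi$ after changing variables. We therefore need $d^{e-1/p}\nabla^kv\in L_p$, where
$$e=j-\beta-(j-k-\tau)_+=\min\{j-\beta,\ k+\tau-\beta\}.$$
Now $e\ge k-\beta$ and $e>0$. So the claim follows from the definition if $k\ge m$, and from (3.2) if $k<m$. ∎

### 3.3 Definition and structure

For admissible $t$, and $\Psi,D$ as in Lemma 3.1, define
$$X^t(\Omega)=A^{a(t)}(\overline\Omega):=\{u\circ\Psi:\ u\in A^{a(t)}(\overline D)\},$$
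with the transported norm. These spaces embed and interpolate like $\overline A^{t-a}(D)$. By (G1) and Lemma 3.2, $X^t(\Omega)=\dot A^t(\overline\Omega)$ when $\beta<0$.

**Proposition 3.3.** *Let $A$ be basic, let $\beta\in(0,\tau)$ be noninteger, and let $\rho$ be a regular defining function. Then*
$$X^t(\Omega)=\dot A^t(\overline\Omega)+e^+\rho^aE^\beta(\Omega).$$
*Each $u\in X^t$ can be written as $w+e^+\rho^av$ with $\|w\|_{\dot A^t}+\|v\|_{\beta,N}\le C_N\|u\|_{X^t}$ for all $N$. Conversely, $(w,v)\mapsto w+e^+\rho^av$ is continuous into $X^t$.*

*Proof.* By Lemmas 3.1 and 3.2 and by (G1), it suffices to treat functions with bounded support in the half-space, with $\rho=x_n$.

*Poisson operators.* Let $k\in\mathcal S(\overline{\mathbb R}_+)$, $0\le j<m$ and $\varphi\in B^{\beta-j}_{p,p}(\mathbb R^{n-1})$. The function $v=\langle D'\rangle^{-j}k(x_n\langle D'\rangle)\varphi$ satisfies
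$$\|v\|_{\overline A^{t-a}(\mathbb R^n_+)}+\|x_n^{N-\beta-1/p}\nabla^Nv\|_p\le C_N\|\varphi\|_{B^{\beta-j}_{p,p}}\qquad(N\ge m).\tag{3.4}$$
The first bound is the usual estimate for Poisson operators [J]. For the second, split $\varphi$ into dyadic frequency pieces $\varphi^{(i)}$, and sum the bounds
$$\|\nabla^Nv^{(i)}(\cdot,x_n)\|_p\le C\,2^{i(N-j)}(1+2^ix_n)^{-N-1}\|\varphi^{(i)}\|_p$$
using Young's inequality for sequences.

Put $K_j\varphi=x_n^je^{-x_n\langle D'\rangle}\varphi/\Gamma(a+j+1)$. The Fourier transform of $e^+x_n^aK_j\varphi$ is $(\langle\xi'\rangle+i\xi_n)^{-a-j-1}\hat\varphi$. Hence
$$\Lambda_+^ae^+x_n^aK_j\varphi=e^+\langle D'\rangle^{-j}k_j(x_n\langle D'\rangle)\varphi,\tag{3.5}$$
where $e^+k_j$ has Fourier transform $l(\zeta)^a(1+i\zeta)^{-a-j-1}$. This function is holomorphic in the lower half-plane. At infinity it has an expansion in integer powers of $\zeta$, starting with $(i\zeta)^{-j-1}$. So $k_j\in\mathcal S(\overline{\mathbb R}_+)$ and $k_j(y)=y^j/j!+O(y^{j+1})$. In particular, $e^+x_n^aK_j\varphi\in X^t$ by (3.4).

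*Decomposition.* Let $u=\Lambda_+^{-a}e^+g$ with $g\in\overline A^{t-a}(\mathbb R^n_+)$. By solving a triangular system, choose $\varphi_j\in B^{\beta-j}_{p,p}$ so that
$$g_0=g-\sum_{j<m}\langle D'\rangle^{-j}k_j(x_n\langle D'\rangle)\varphi_j$$
has vanishing normal traces of all orders less than $m$. Since $\beta$ is not an integer, $e^+g_0\in\dot A^{t-a}$. By (3.5),
$$u=\Lambda_+^{-a}e^+g_0+e^+x_n^a\sum_{j<m}K_j\varphi_j .$$
After multiplication by a cutoff, this is the required decomposition, by (3.4).

*Converse.* Let $v\in E^\beta$ have bounded support. By (3.3) it has normal traces in $B^{\beta-j}_{p,p}$ for $j<m$. Let $\chi$ be a cutoff equal to $1$ near its support. Choose the $\varphi_j$ so that $v_0=v-\chi\sum K_j\varphi_j$ has zero traces of these orders.

Then $e^+v_0\in\dot A^{\beta+1/p}$. By (2.1), $x_n^{j-\beta-1/p}\nabla^jv_0\in L_p$ for $j<m$. The same holds for $j\ge m$, because $v_0\in E^\beta$. Thus $x_n^{j-t}\nabla^j(x_n^av_0)\in L_p$ for all $j$, and (2.1) gives $e^+x_n^av_0\in\dot A^t\subset X^t$. Every step is continuous. ∎

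**Proposition 3.4.** *Let $\Phi:U_1\to U_2$ be a transition map, let $\psi\in C_c^\infty(U_2)$, and let $t$ be admissible. Suppose that $\Phi$ is adapted, or that $0<t<1+\tau$. Then $u\mapsto(\psi u)\circ\Phi$ is bounded from $X^t(\Omega_2)$ to $X^t(\Omega_1)$.*

*Proof.* We may assume that $A$ is basic and $\beta\notin\mathbb Z$. If $\beta<0$, use Lemma 3.2 or (F3). If $\beta>0$ and $\Phi$ is adapted, use Proposition 3.3 and Lemmas 3.1(b) and 3.2.

It remains to treat a general $\Phi$ when $\beta>0$ and $t<1+\tau$. By a partition of unity and (F3), we may assume that $\psi$ is supported very near a boundary point. Near the corresponding point of $\partial\Omega_1$, the regularization $\tilde\Phi$ from (3.1) is an adapted transition map. Write $\psi u=w+g$ with $w\in\dot A^t$ and $g=e^+\rho^a\psi v$. Then $w\circ\Phi\in\dot A^t$ by (F3), and $g\circ\tilde\Phi\in X^t$ by the adapted case.

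On $\Omega_1$, the remaining term is
$$f=g\circ\Phi-g\circ\tilde\Phi=(\Phi-\tilde\Phi)\cdot\int_0^1\nabla g\big(\tilde\Phi+\lambda(\Phi-\tilde\Phi)\big)\,d\lambda .$$
By (3.1), for a fixed large $N$,
$$\|(\varphi_Wf)(x_W+\ell_W\,\cdot)\|_{C^{1+\tau}}\le C\ell_W^{a+\tau}\sum_{i\le N}\ell_W^i\sup_{W'}|\nabla^iv| ,$$
where $W'$ is the $c\ell_W$-neighborhood of $\Phi(\operatorname{supp}\varphi_W)$, with $c$ small. Since $t<1+\tau$, (F4) and the local Sobolev inequality give
$$\|f\|_{\dot A^t}\le C\sum_{i\le N+n}\|d^{\tau-\beta+i-1/p}\nabla^iv\|_p\le C\|v\|_{\beta,N+n}.$$
The last step uses $\tau>\beta$ and (3.2). ∎

**Proof of Theorem 1(c).** Proposition 3.4 with $\Phi=\mathrm{id}$ shows that $X^t(\Omega)$ does not depend on $\Psi$ or $D$. It also does not change when $\tau$ is decreased, because adapted maps remain adapted.

The spaces in [AG] are defined for $t<1+\tau$ by the charts $(x',x_n-\gamma(x'))$. Applying Proposition 3.4 to these charts and their inverses shows that the two definitions agree for $0<t<1+\tau$.

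Finally, let $t>a$. For basic scales, division by $\rho^a$ maps $\dot A^t$ to $\dot A^{t-a}$ by (F4). The assertion on $u/\rho^a$ now follows from Proposition 3.3, (3.3) and interpolation. ∎

## 4. The forward mapping property

Let $\mathcal Q_j$ be the class of classical pseudodifferential operators with smooth symbols $Q\sim\sum_{l\ge j}Q_l$, where the terms $Q_l$ satisfy (1.1). We allow the addition of operators with smooth kernels. Operators in $\mathcal Q_j$ have order $2a-j$. The composition formula shows that $[Q,\psi]\in\mathcal Q_{j+1}$ for $Q\in\mathcal Q_j$ and $\psi\in C_c^\infty$.

In this section, constants depend on $Q$ only through finitely many seminorms. They depend on $\Omega$ only through $D$ and the $C^{1+\tau}$ and $\mathcal R^\tau$ bounds for $\Psi^{\pm1}$ and $\nabla\Psi^{\pm1}$. We take $\rho=\rho_0\circ\Psi$, where $\rho_0$ is a smooth defining function of $D$.

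The first lemma is a uniform form of Hörmander's transmission property.

**Lemma 4.1.** *Let $Q\in\mathcal Q_j$, let $B$ be a ball, and let $\psi\in C_c^\infty(B)$. Let $\pi$ be real and smooth on $2B$, with $|\nabla\pi|\ge c>0$. Then each derivative of $Q(\psi\pi_+^a)$ is bounded on $B\cap\{\pi>0\}$. The bound is uniform when $\psi$ and $\pi$ range over bounded sets of smooth functions.*

*Proof.* Let $\zeta$ be smooth, with $\zeta=0$ near $0$ and $\zeta(\lambda)=1$ for $|\lambda|\ge1$. Up to a smooth function of $y\in\mathbb R$,
$$y_+^a=\frac{\Gamma(a+1)}{2\pi}\int e^{i\lambda y}\zeta(\lambda)(i\lambda)^{-a-1}\,d\lambda .$$
The standard expansion for oscillatory test functions [H] reads
$$e^{-i\lambda\pi}Q(\psi e^{i\lambda\pi})(x)\sim\sum_\alpha\frac1{\alpha!}(\partial_\xi^\alpha Q)(x,\lambda\nabla\pi(x))\,D_y^\alpha\big(\psi(y)e^{i\lambda\pi_x(y)}\big)\big|_{y=x},$$
where $\pi_x(y)=\pi(y)-\pi(x)-\nabla\pi(x)\cdot(y-x)$. It holds as $\lambda\to\pm\infty$, with all $x$-derivatives and with the stated uniformity.

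The last factor is a polynomial in $\lambda$ of degree at most $|\alpha|/2$. By (1.1), the expansion therefore has the form $\sum_{l\ge0}|\lambda|^{2a}\lambda^{-l}b_l(x)$, with the same smooth $b_l$ for both signs of $\lambda$.

Now $|\lambda|^{2a}=(i\lambda)^a(-i\lambda)^a$. So, up to a remainder of any prescribed smoothness, $Q(\psi\pi_+^a)$ is a finite linear combination of the functions $b_l(x)g_l(\pi(x))$, where
$$g_l=\mathcal F^{-1}\big[\zeta(\lambda)(-i\lambda)^{a-1-l}\big].$$
The distribution $(0-i\lambda)^{a-1-l}$ has inverse Fourier transform supported in $(-\infty,0]$. Hence $g_l$ agrees on $(0,\infty)$ with a function that is smooth on $\mathbb R$. ∎

**Proposition 4.2.** *For $Q\in\mathcal Q_j$ and admissible $t$, the operator $r^+Q:X^t(\Omega)\to\overline A^{t-2a+j}(\Omega)$ is bounded.*

*Proof.* Put $\mu=2a-j$. On $\dot A^t(\overline\Omega)$ the assertion follows from (F3). By interpolation and Proposition 3.3, it therefore suffices to treat a basic scale, a noninteger $\beta\in(0,\tau)$, and $u=e^+\rho^av$ with $v\in E^\beta$.

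Let $N$ be any integer with $\bar N:=N+\mu>n+m+t+a+\tau$, and fix an integer $N'>n+\bar N$. For $x\in\Omega$, put $\delta=d(x)$ and $B_x=B(x,\delta/4)$. If $g\in L_1$ is supported in a fixed bounded set and is smooth on $B_x$, then
$$|\nabla^NQg(x)|\le C\delta^{-\bar N}\sum_{i\le N'}\delta^i\sup_{B_x}|\nabla^ig|+C\int\frac{|g(y)|\,dy}{(\delta+|x-y|)^{n+\bar N}}.\tag{4.1}$$
To see this, split $g$ with a cutoff adapted to $B_x$. Estimate the inner part by its Fourier transform, and the outer part by the kernel bound $C|x-y|^{-n-\bar N}$.

Define
$$G(x)=\sum_{m\le i\le N'}\delta^{i-\beta-1/p}\sup_{B_x}|\nabla^iv|,\qquad H(x)=\|v\|_p+\sum_{i<m}|\nabla^iv(x)|,$$
and put $G^*=G+\mathcal M(e^+G)$. By the local Sobolev inequality, the maximal theorem and (3.2),
$$\|G^*\|_p+\|d^{\tau-\beta-1/p}H\|_p\le C\|v\|_{\beta,N'+n}.\tag{4.2}$$
This is where $\beta<\tau$ is needed. We claim that
$$|\nabla^NQu(x)|\le C\delta^{-\bar N}\big(\delta^{a+\tau}H(x)+\delta^tG^*(x)\big).\tag{4.3}$$
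If $\delta$ is bounded below, this follows from (4.1) with $g=u$. So let $\delta$ be small.

Let $z\in\partial\Omega$ be a point nearest to $x$. Let $\pi$ be the Taylor polynomial of $\rho$ at $z$ of degree $\lfloor1+\tau\rfloor$. Let $T$ be the Taylor polynomial of $v$ at $x$ of degree $m-1$. Choose $r_0$, independent of $z$, so small that the derivative of $\pi$ in the direction $\nabla\rho(z)$ is bounded below on $B(z,2r_0)$. Let $\chi\in C_c^\infty(B(z,r_0))$ equal $1$ on $B(z,r_0/2)$. Split
$$u=\chi T\pi_+^a+\chi T(\rho_+^a-\pi_+^a)+\rho_+^a(v-\chi T)=u_1+u_2+u_3 .$$

*The term $u_1$.* On $B_x$ we have $|\rho-\pi|\le C\delta^{1+\tau}$, so $\pi\asymp\rho\asymp\delta$ there. Lemma 4.1 gives $|\nabla^NQu_1(x)|\le CH(x)$. This suffices, because $\bar N>a+\tau$.

*The term $u_2$.* On $B_x$, for all $i$,
$$|\nabla^i(\rho-\pi)|\le C\delta^{1+\tau-i},\qquad|\nabla^i\rho|+|\nabla^i\pi|\le C\delta^{1-i}.$$
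Hence $\delta^i|\nabla^iu_2|\le C\delta^{a+\tau}H(x)$ on $B_x$.

For the integral in (4.1), use the elementary inequality $|\rho_+^a-\pi_+^a|\le C|\rho-\pi|\,|\pi|^{a-1}$. For $R\le r_0$ we have $|\rho-\pi|\le CR^{1+\tau}$ on $B(z,R)$, and $\int_{B(z,R)}|\pi|^{a-1}\le CR^{n+a-1}$. Thus
$$\int_{B(z,R)}|u_2|\le CR^{n+a+\tau}H(x).$$
Summing over dyadic $R\ge\delta$ in (4.1) gives $|\nabla^NQu_2(x)|\le C\delta^{a+\tau-\bar N}H(x)$.

*The term $u_3$.* Put $\gamma=\beta+1/p=t-a$. Taylor's formula gives
$$\delta^i\sup_{B_x}|\nabla^i(v-T)|\le C\delta^\gamma G(x)\qquad(i\le N').\tag{4.4}$$
So the first term of (4.1) is at most $C\delta^{t-\bar N}G(x)$.

Let $\delta\le R\le cr_0$, with $c$ small and fixed. Choose a set $U$ with $\Omega\cap B(x,R)\subset U\subset\Omega\cap B(x,CR)$ that is a uniformly bi-Lipschitz image of a cube of side $R$. The weighted Poincaré inequality of [BS] gives $\inf_{b\in\mathbb C}\int_U|f-b|\le C\int_Ud\,|\nabla f|$. Apply it to $\nabla^{m-1}v$, and then use the ordinary Poincaré inequality. This gives a polynomial $T_R$ of degree less than $m$ with
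$$\int_U|v-T_R|\le CR^{m-1}\int_Ud^{1-m+\gamma}G\le CR^{n+\gamma}G^*(x),$$
since $1-m+\gamma>0$.

By (4.4), $\int_{B_x}|T-T_R|$ obeys the same bound. Comparing the size of the polynomial $T-T_R$ on $B_x$ and on $U$, we get
$$\int_{\Omega\cap B(x,R)}|v-T|\le C(R/\delta)^{n+m}R^{n+\gamma}G^*(x).$$
Multiply by $R^{a-n-\bar N}$ and sum over dyadic $R$. Since $\bar N>n+m+t$, the region $|y-x|\le cr_0$ contributes at most $C\delta^{t-\bar N}G^*(x)$ to the integral in (4.1). The remaining region contributes at most $CH(x)$. This proves (4.3).

*Conclusion.* Since $a+\tau-t=\tau-\beta-1/p$, estimates (4.2) and (4.3) bound $\|d^{N+\mu-t}\nabla^NQu\|_p$. By (2.2), $r^+\nabla^NQu\in\overline A^{t-\mu-N}(\Omega)$ for all $N\ge N_0$, where $N_0$ is the least permitted value of $N$.

For $N<N_0$ we have $r^+\nabla^NQu\in\overline A^{-1-\mu-N_0}(\Omega)$, simply because $u\in L_p$. Now apply (F5) with derivatives up to an order larger than $N_0+t+1$. This gives $r^+Qu\in\overline A^{t-\mu}(\Omega)$, with the required bound. ∎

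**Proof of Theorem 1(a).** Expand each $P_j(x,\cdot)$ in spherical harmonics $Y_k$. Only harmonics of parity $(-1)^j$ occur. For any $J$, this gives
$$P=\sum_{j<J}\sum_kc_{jk}(x)\,Q_{jk}+R_J .\tag{4.5}$$
Here $Q_{jk}\in\mathcal Q_j$ has symbol $|\xi|^{2a-j}Y_k(\xi/|\xi|)$, cut off near $\xi=0$ when $j\ge1$. The norms $\|c_{jk}\|_{C^\sigma}$ decay faster than any power of $k$, while each seminorm of $Q_{jk}$ grows polynomially.

The symbol of $R_J$ is $O(\langle\xi\rangle^{2a-J})$ in $C^\sigma$. Elements of $X^t$ have compact support and lie in $A^{-1}$, so $|\hat u(\xi)|\le C\langle\xi\rangle^2\|u\|_{X^t}$. Hence, for large $J$, the operator $R_J$ maps every admissible $X^t$ into $C^\sigma(\mathbb R^n)$.

By Proposition 4.2 and (F3), the series for $r^+P$ given by (4.5) converges in operator norm from $X^t(\Omega)$ to $\overline A^s(\Omega)$. ∎

When $\sigma$ is too small for $Pu$ to be defined across $\partial\Omega$, this series gives the meaning of $r^+Pu$.

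## 5. Regularity and solvability

**Proposition 5.1.** *Let $D$ be a bounded smooth domain and let $L$ be an even homogeneous Fourier multiplier of order $2a$. Let $\Phi_k$ be diffeomorphisms of $\mathbb R^n$ such that*

- *$\Phi_k-\mathrm{id}$ is bounded in $C^{1+\tau}$ and tends to $0$ in $C^1$;*
- *$\nabla\Phi_k\in\mathcal R^\tau(D)$, with constants independent of $k$.*

*Define $L_ku=\big(L(u\circ\Phi_k^{-1})\big)\circ\Phi_k$ on $D$. Then, for every admissible $t$,*
$$\|L_k-r^+L\|_{X^t(D)\to\overline A^{t-2a}(D)}\longrightarrow0 .$$

*Proof.* *Uniform bounds.* Apply Proposition 4.2 on $\Phi_k(D)$ with $\Psi=\Phi_k^{-1}$. Then apply Lemma 3.2(2), which is allowed because $t-2a<\tau-a+1/p<1+\tau$. The constants do not depend on $k$. So $L_k-r^+L$ is uniformly bounded in every scale and for every admissible exponent.

*Smallness at one exponent.* Choose $t_*<a$ so close to $a$ that $t_*$ is admissible and $t_*,\,2a-t_*\in(0,1)$. This is possible because $p>1$. In the scale $B_{p,p}=F_{p,p}$ we have $X^{t_*}(D)=\dot B^{t_*}_{p,p}(\overline D)$.

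Since the symbol of $L$ is even and homogeneous,
$$\langle Lu,\varphi\rangle=\frac12\iint(u(x)-u(y))(\varphi(x)-\varphi(y))\,K(x-y)\,dx\,dy .$$
Here $K$ is even, smooth off $0$, and homogeneous of degree $-n-2a$. It may be complex. Put $J_k=\det\nabla\Phi_k$. For $\varphi\in C_c^\infty(D)$, a change of variables shows that $\langle L_ku,\varphi\rangle$ is given by the same formula, with $\varphi$ replaced by $\varphi/J_k$ and $K(x-y)$ replaced by
$$K_k(x,y)=K(\Phi_k(x)-\Phi_k(y))\,J_k(x)J_k(y).$$

We have
$$|K_k(x,y)-K(x-y)|\le C\|\nabla\Phi_k-I\|_\infty\,|x-y|^{-n-2a}.$$
By Hölder's inequality,
$$\iint\frac{|u(x)-u(y)|\,|\varphi(x)-\varphi(y)|}{|x-y|^{n+2a}}\,dx\,dy\le C\|u\|_{B^{t_*}_{p,p}}\|\varphi\|_{B^{2a-t_*}_{p',p'}} .$$

The functions $d^i\nabla^i(1/J_k-1)$ are bounded uniformly in $k$, and tend uniformly to $0$ for $i=0$. By the interpolation inequality for derivatives on Whitney cubes, they tend uniformly to $0$ for every $i$. So (F4) gives
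$$\|\varphi/J_k-\varphi\|_{B^{2a-t_*}_{p',p'}}\le o(1)\,\|\varphi\|_{B^{2a-t_*}_{p',p'}} .$$
By duality, $L_k-r^+L\to0$ in operator norm at the exponent $t_*$ in the scale $B_{p,p}$.

*Interpolation.* We may assume $t_*\ne t$. Choose an admissible $t_1$ close to $t$ such that $t$ lies strictly between $t_*$ and $t_1$. The space $B^t_{p,q}$ is a real interpolation space of $B^{t_*}_{p,p}$ and $B^{t_1}_{p,p}$. The space $F^t_{p,q}$ is a complex interpolation space of $F^{t_*}_{p,p}$ and $F^{t_1}_{p,q_1}$, for a suitable $q_1$ near $q$. The same relations hold for the domain and target spaces of $L_k-r^+L$. Its norm tends to $0$ at one end and is bounded at the other, so it tends to $0$ at $t$. ∎

**Proof of Theorem 1(b).** Put $t_0=s_0+2a$. We prove the regularity assertion together with the estimate
$$\|u\|_{X^t}\le C\big(\|r^+Pu\|_{\overline A^s}+\|u\|_{X^{t_0}}\big).\tag{5.1}$$
By iteration, we may assume $t\le t_0+1$.

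*Step 1: lower-order terms.* Let $P^0=\sum_kc_{0k}Q_{0k}$, the operator with symbol $P_0$. For $\psi\in C_c^\infty$,
$$P^0(\psi u)=\psi Pu+\psi(P^0-P)u+\sum_kc_{0k}[Q_{0k},\psi]u .$$
By (4.5) and Proposition 4.2 with $j\ge1$, we get $r^+P^0(\psi u)\in\overline A^s(\Omega)$. Its norm is bounded by the right side of (5.1).

*Step 2: an invertible model.* Fix a boundary point. After a rigid motion and multiplication of $\rho$ by a constant, the point is $0$ and $\nabla\rho(0)=e_n$. Let $\Phi$ be the local inverse of $x\mapsto(x',\rho(x))$.

Fix a bounded smooth domain $D$ with $D\cap B_5=B_5\cap\mathbb R^n_+$. Fix $\eta\in C_c^\infty(B_3)$ equal to $1$ on $B_2$. For small $R$, put
$$\Phi_R(y)=y+\eta(y)\big(R^{-1}\Phi(Ry)-y\big),\qquad\Omega_R=\Phi_R(D).$$
These maps satisfy the hypotheses of Proposition 5.1 as $R\to0$. Indeed, $\Phi(0)=0$, $\nabla\Phi(0)=I$, and $R^j(Ry_n)^{-(j-\tau)_+}\le y_n^{-(j-\tau)_+}$. Moreover, $\Omega_R\cap B_1=R^{-1}\Omega\cap B_1$ for small $R$.

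Let $L$ be the multiplier with symbol $P_0(0,\xi)$, and put
$$S_R=L+\sum_k\eta(x)\big(c_{0k}(Rx)-c_{0k}(0)\big)Q_{0k}.$$
The $k$-th coefficient has $C^\sigma$ norm at most $CR^{\min(\sigma,1)}\|c_{0k}\|_{C^\sigma}$. By Propositions 4.2 and 5.1 and Lemma 3.2(2), the pullback of $r^+S_R$ to $D$ converges to $r^+L$ in operator norm, at both exponents $t_0$ and $t$. By (G2), we can fix $R$ so that
$$r^+S_R:X^{t'}(\Omega_R)\to\overline A^{t'-2a}(\Omega_R)\quad\text{is an isomorphism for }t'\in\{t_0,t\}.\tag{5.2}$$
At an interior point, the same construction works with $D=B_5$ and $\Phi_R=\mathrm{id}$.

*Step 3: regularity.* Let $\psi\in C_c^\infty(B_{R/2})$ and $U=(\psi u)(R\,\cdot)$. By Proposition 3.4, $U\in X^{t_0}(\Omega_R)$. On $\Omega_R\cap B_1$,
$$S_RU=R^{2a}\big(P^0(\psi u)\big)(R\,\cdot).$$
Away from $\operatorname{supp}U$, the function $S_RU$ is of class $C^\sigma$. So Step 1 gives $r^+S_RU\in\overline A^s(\Omega_R)$.

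By surjectivity at $t$ and injectivity at $t_0$ in (5.2), $U\in X^t(\Omega_R)$. Hence $\psi u\in X^t(\Omega)$, with the corresponding estimate. A finite partition of unity on $\overline\Omega$ proves the regularity assertion and (5.1).

For $t_0<t$, the embedding $X^t\subset X^{t_0}$ is compact. So (5.1) shows that $r^+P$ has finite-dimensional kernel and closed range.

*Step 4: homogeneous multipliers.* Let $P=L$ be a homogeneous multiplier. Suppose that $u$ lies in some admissible space with exponent $p$, and that $r^+Lu\in C^\infty(\overline\Omega)$. By Step 3, $u$ lies in all admissible spaces with that $p$. By Sobolev embedding, it lies in some admissible space with exponent $\tilde p$ whenever $|1/p-1/\tilde p|<1/(2n)$. By iteration, it lies in every admissible space.

The Lax–Milgram lemma in $\dot H^a_2(\overline\Omega)$ now shows that $r^+L$ is injective on $X^t$ and that its range contains $C^\infty(\overline\Omega)$. If $p,q<\infty$, the range is dense and closed, so $r^+L$ is onto.

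In the remaining cases, let $f\in\overline A^s(\Omega)$ and let $\varepsilon>0$ be small. Take $\tilde p=p$ if $p<\infty$, and take $\tilde p>n/\varepsilon$ finite otherwise. Then $f\in\overline H^{s-\varepsilon}_{\tilde p}(\Omega)$, so there is a solution in $H_{\tilde p}^{a(t-\varepsilon)}(\overline\Omega)\subset X^{t-2\varepsilon}(\Omega)$. By Step 3, it belongs to $X^t(\Omega)$.

*Step 5: the index.* The operators $(1-\lambda)P+\lambda(-\Delta)^a$, $0\le\lambda\le1$, are even and strongly elliptic. By Step 3 they give a continuous path of semi-Fredholm operators. The path ends at an isomorphism, so $r^+P$ is Fredholm of index $0$. ∎

## 6. Sharpness

Fix a noninteger $\tau>0$, and let $Q$ be as in Theorem 2. We build the domain by adding boundary oscillations at widely separated scales. Each scale contributes a fixed amount to the critical norm of $Qu$.

For a bounded domain $D$, let $u_D\in\dot H^a_2(\overline D)$ solve $(-\Delta)^au_D=1$ in $D$. We use the comparison principle, interior estimates and the Poisson kernel of a ball for $(-\Delta)^a$; see [FR]. A function annihilated by $(-\Delta)^a$ in an open set is called $a$-harmonic there.

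Fix an integer $N>\tau+n+2$ and a radial $\psi_0\in C_c^\infty(B_1)$ with integral $1$. Put $\psi=\partial_1^N\psi_0$ and $\psi_r=r^{-n}\psi(\cdot/r)$. Note that $|Q\psi(y)|\le C\langle y\rangle^{-n-2a}$. Let $\mathcal L=L_1(\mathbb R^n,\langle y\rangle^{-n-2a}dy)$.

Write $\theta=x/|x|$. For a function $\phi$ on the unit sphere, let $D[\phi]=\{x:|x|<e^{\phi(\theta)}\}$. For smooth $D$, put $c_D=(u_D/d_D^a)|_{\partial D}$, where $d_D$ is the distance to $\partial D$. For the unit ball this is a constant $c_*>0$.

Call $D=D[\phi]$ *good* if $\phi$ is smooth, $\|\phi\|_{C^1}<\varepsilon_0$, and $\min c_D>c_*/2$. At $z\in\partial D$, let $\nu$ be the inner unit normal, and let $\omega$ be the projection of $\nabla\theta_1(z)$ onto $\nu^\perp$. For the unit ball, $\omega=e_1-\theta_1\theta$. So we can fix $\varepsilon_0$ such that, for all good $D$ and all $z\in\partial D$ with $|\theta_1(z)|<1/2$,
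$$|z\cdot\nu|\ge\tfrac12,\qquad\omega_1\ge\tfrac12,\qquad|\omega|\le|\nabla\theta_1(z)|\le2.\tag{6.1}$$

**Lemma 6.1.** *There is $c_0>0$ with the following property. Let $D=D[\phi]$ be good, and put*
$$D_r=D\big[\phi+r^{1+\tau}\cos(\theta_1/r)\big],\qquad S_r=\{x\in D:2r\le d_D(x)\le4r\}.$$
*For all sufficiently small $r$, depending on $D$, the domain $D_r$ is good and*
$$\int_{S_r}|\psi_r*Qu_{D_r}|\,dx\ge c_0\,r^{1+\tau-a}.\tag{6.2}$$

*Proof.* Put $h=r^{1+\tau}$.

*Step 1: $D_r$ is good.* Take $\chi\in C_c^\infty(\mathbb R)$ with $\chi(0)=1$. The maps
$$\Phi_r(x)=x\exp\Big(h\cos(\theta_1/r)\,\chi\big((\phi(\theta)-\log|x|)/r\big)\Big)$$
send $D$ onto $D_r$. The difference $\Phi_r-\mathrm{id}$ is supported in $\{d_D\le Cr\}$, and its $i$-th derivatives are $O(r^{1+\tau-i})$. So Proposition 5.1 applies.

Together with (G2), it gives $u_{D_r}\circ\Phi_r\to u_D$ in $C_*^{a(a+\varepsilon)}(\overline D)$ for small $\varepsilon>0$. By Theorem 1(c), the quotients by $d_D^a$ converge uniformly. Also $(d_{D_r}\circ\Phi_r)/d_D\to1$ uniformly. Hence $\min c_{D_r}\to\min c_D$. The change in $\phi$ is $O(r^\tau)$ in $C^1$, so $D_r$ is good for small $r$.

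*Step 2: blow-up.* Fix $z\in\partial D$ with $|\theta_1(z)|<1/2$. Put $y_\nu=y\cdot\nu$, $\Pi=\{y_\nu>0\}$ and $\kappa=a\,c_D(z)|z\cdot\nu|$. Then $\kappa\ge ac_*/4$. For $b\in\mathbb R$, define
$$V_r(y)=r^{-a-\tau}(u_{D_r}-u_D)(z+ry),\qquad Z^b_r(y)=r^{-a-\tau}(u_{e^{bh}D}-u_D)(z+ry).$$
By scaling, $u_{e^\lambda D}(x)=e^{2a\lambda}u_D(e^{-\lambda}x)$. Therefore
$$(u_{e^{bh}D}-u_D)(x)=\int_0^{bh}e^{2a\lambda}w(e^{-\lambda}x)\,d\lambda,\qquad w=2au_D-x\cdot\nabla u_D .$$

Since $u_D/d_D^a$ is smooth up to the boundary, $r^{1-a}w(z+ry)\to\kappa(y_\nu)_+^{a-1}$ in $L_{1,\mathrm{loc}}$. The convergence also holds in $\mathcal L$, because $\int_{B(z,R)}|w|\le CR^{n+a-1}$ for all $R$. As $h/r\to0$, it follows that
$$Z_r^b\to b\kappa(y_\nu)_+^{a-1}\quad\text{in }\mathcal L\text{ and locally uniformly in }\Pi.\tag{6.3}$$

We have $e^{-h}D\subset D_r\subset e^hD$, so $Z_r^{-1}\le V_r\le Z_r^1$ by comparison. For small $r$, the function $V_r$ is $a$-harmonic near any given compact subset of $\Pi$. So every sequence $r\to0$ has a subsequence along which:

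- $\theta_1(z)/r$ converges modulo $2\pi$ to some $\vartheta$;
- $V_r\to V$ locally uniformly in $\Pi$ and, by (6.3) and dominated convergence, in $\mathcal L$.

The limit $V$ is $a$-harmonic in $\Pi$ and satisfies $|V|\le\kappa(y_\nu)_+^{a-1}$.

*Step 3: boundary values of $V$.* Let $y_0\in\partial\Pi$ and $0<\varepsilon<1$. Put $b_0=\cos(\vartheta+\omega\cdot y_0)$ and $B=B(y_0,\varepsilon/3)$. For small $r$ in the subsequence, $|\cos(\theta_1/r)-b_0|<\varepsilon$ on $z+rB$. Within that ball, therefore,
$$e^{(b_0-\varepsilon)h}D\subset D_r\subset e^{(b_0+\varepsilon)h}D .$$

Let $f$ be either $V_r-Z_r^{b_0+\varepsilon}$ or $Z_r^{b_0-\varepsilon}-V_r$. In both cases $f$ is continuous, is $a$-harmonic in an open subset of $B$, and is nonpositive on the rest of $B$. By the maximum principle, $f$ is bounded above in each smaller concentric ball by the Poisson integral of $f_+$. Averaging over the radius gives
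$$\sup_{B(y_0,\varepsilon/6)}f\le C_\varepsilon\int|f(y)|\,\langle y-y_0\rangle^{-n-2a}\,dy .$$
Let $r\to0$. We obtain
$$|V-\kappa b_0y_\nu^{a-1}|\le\kappa\varepsilon y_\nu^{a-1}+C'_\varepsilon\quad\text{on }\Pi\cap B(y_0,\varepsilon/6).\tag{6.4}$$
The constant $C'_\varepsilon$ does not depend on $y_0$, because the bound on $|V|$ is invariant under tangential translations.

*Step 4: identification of $V$.* Put $\zeta=i\omega-|\omega|\nu$, so that $\zeta\cdot\zeta=0$, and define
$$V_*(y)=\kappa\,(y_\nu)_+^{a-1}\operatorname{Re}e^{i\vartheta+\zeta\cdot y}.$$
The one-dimensional Fourier transform of $y_+^{a-1}e^{-|\omega|y}$ is $\Gamma(a)(|\omega|+i\lambda)^{-a}$. Multiplying it by $(|\omega|^2+\lambda^2)^{a-1}$ gives $\Gamma(a)(|\omega|-i\lambda)^{a-1}(|\omega|+i\lambda)^{-1}$. Taking the residue at $\lambda=i|\omega|$, we find
$$(-\Delta)^{a-1}V_*=\kappa\,\Gamma(a)(2|\omega|)^{a-1}\operatorname{Re}e^{i\vartheta+\zeta\cdot y}\quad\text{in }\Pi.\tag{6.5}$$
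The right side is harmonic, so $V_*$ is $a$-harmonic in $\Pi$. Letting $\omega\to0$ in this computation shows that $(y_\nu)_+^{a-1}$ is also $a$-harmonic in $\Pi$.

By (6.4), $V-V_*=o(y_\nu^{a-1})$ uniformly as $y_\nu\to0$. For $\varepsilon>0$, consider
$$f=\pm(V-V_*)-\varepsilon(y_\nu)_+^{a-1}.$$
This function is $a$-harmonic in $\Pi$, is nonpositive for small $y_\nu$, and satisfies $|f|\le C(y_\nu)_+^{a-1}$.

Suppose that $\sup f>0$. A maximizing sequence then stays in a slab $c\le y_\nu\le C$. A limit of tangential translates of $f$ is $a$-harmonic in $\Pi$, vanishes outside $\Pi$, and attains a positive global maximum in $\Pi$. This is impossible, because $(-\Delta)^a$ of it is positive at that point. Hence $f\le0$ for every $\varepsilon$, and $V=V_*$.

*Step 5: the lower bound.* We have $Q=-\partial_1^2(-\Delta)^{a-1}$. By (6.5) and the mean value property, for $y_\nu>1$,
$$\psi*QV_*=-\kappa\,\Gamma(a)(2|\omega|)^{a-1}\operatorname{Re}\big(\zeta_1^{N+2}e^{i\vartheta+\zeta\cdot y}\big).$$
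By (6.1), $|\zeta_1|\ge1/2$ and $1/2\le|\omega|\le2$. So $\int_{B(3\nu,1)}|\psi*QV_*|\ge c_1>0$, where $c_1$ does not depend on $D$, $z$ or $\vartheta$.

By Lemma 4.1, $Qu_D$ is smooth on $D$ up to the boundary. Hence $\psi_r*Qu_D=O(r^N)$ on $S_r$. It follows that, on $B(3\nu,1)$,
$$r^{a-\tau}(\psi_r*Qu_{D_r})(z+ry)=\big((Q\psi)*V_r\big)(y)+o(1).$$
Along the subsequence, the right side converges uniformly to $\psi*QV_*$. The original sequence was arbitrary, so
$$\liminf_{r\to0}\ r^{a-\tau-n}\int_{B(z+3r\nu,\,r)}|\psi_r*Qu_{D_r}|\ge c_1 .$$

Integrate over the band $\{z\in\partial D:|\theta_1(z)|<1/2\}$, whose area is bounded below uniformly in $D$. For small $r$, the balls $B(z+3r\nu,r)$ lie in $S_r$. Each point belongs to these balls for a set of $z$ of area at most $Cr^{n-1}$, with $C$ uniform in $D$. Fatou's lemma and Fubini's theorem give (6.2). ∎

**Proof of Theorem 2.** Let $D^0$ be the unit ball. Define good domains $D^k=(D^{k-1})_{r_k}$ inductively by Lemma 6.1, with $r_{k+1}\le r_k/5$. Let $S^k$ be the strip used at step $k$. For small $r_k$ we have $|S^k|\le Cr_k$, with $C$ independent of $k$. Put
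$$\Omega=D[\phi],\qquad\phi(\theta)=\sum_{k\ge1}r_k^{1+\tau}\cos(\theta_1/r_k).$$
The series is lacunary and $\tau$ is not an integer, so $\Omega$ is a $C^{1+\tau}$ domain.

With $\varepsilon_k=2r_{k+1}^{1+\tau}$, we have $e^{-\varepsilon_k}D^k\subset\Omega\subset e^{\varepsilon_k}D^k$. By comparison and scaling, $\|u_\Omega-u_{D^k}\|_\infty\le C(D^k)\varepsilon_k^a$. In the induction, choose $r_{k+1}$ so small that this is at most $r_k^{a+\tau}/k$.

Since $\|\psi_r*Qg\|_\infty\le Cr^{-2a}\|g\|_\infty$, estimate (6.2) gives
$$\int_{S^k}|\psi_{r_k}*Qu_\Omega|\ge\tfrac12c_0\,r_k^{1+\tau-a}\qquad\text{for large }k.\tag{6.6}$$
Also $\varepsilon_{k-1}=o(r_k)$. So for large $k$ we have $S^k\subset\{x\in\Omega:r_k<d(x)<5r_k\}$, and these sets are disjoint.

Let $1<p<\infty$ and $s=\tau-a+1/p$. Suppose that $r^+Qu_\Omega=r^+F$ with $F\in H^s_p(\mathbb R^n)$. Since $\hat\psi$ vanishes to order $N>|s|+n+1$ at $0$, the functions $\hat\psi(\xi)(r^2+|\xi|^2)^{-s/2}$ are bounded in $W^{n+1}_1$ for $0<r\le1$. Their inverse Fourier transforms are therefore uniformly $O(\langle x\rangle^{-n-1})$. This gives
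$$|\psi_r*F|\le Cr^sg,\qquad g=\mathcal M(\langle D\rangle^sF)\in L_p .$$

On $S^k$ we have $\psi_{r_k}*F=\psi_{r_k}*Qu_\Omega$. So (6.6) and Hölder's inequality yield
$$\tfrac12c_0\,r_k^{1+\tau-a}\le Cr_k^s\,|S^k|^{1-1/p}\,\|g\|_{L_p(S^k)}\le C\,r_k^{1+\tau-a}\|g\|_{L_p(S^k)}.$$
Thus $\|g\|_{L_p(S^k)}$ is bounded below on infinitely many disjoint sets. This contradicts $g\in L_p$.

Finally, $u_\Omega\in\dot H^a_p(\overline\Omega)$ for every $p\in(1,\infty)$, by Step 4 in the proof of Theorem 1(b). So $u_\Omega$ lies in the Dirichlet domain of $(-\Delta)^a$ for every $s$. By what we have just proved, it does not lie in that of $(-\Delta)^a+Q$ when $s\ge\tau-a+1/p$. ∎
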